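\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{corm}[thmm]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title{A criterion for the incompressibility of leaves along a compact divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mar\'in and Mattei proved, under a local and a global hypothesis, that the leaves of a holomorphic foliation near a compact curve are incompressible in the complement of a suitable divisor. They left open whether the global hypothesis is needed. We show that, in the absence of saddle-nodes, their theorem holds with no assumption on the dual graph, the genera, the holonomy or small divisors. We then determine which saddle-nodes destroy incompressibility. For arbitrary germs of foliations in $(\C^2,0)$ we obtain a necessary and sufficient condition, which is read on the reduction tree.
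\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\F$ be a holomorphic foliation with isolated singularities on a smooth complex surface $M$, and let $\cC\subset M$ be a compact connected curve. A connected subset $A$ of a space $X$ is \textbf{incompressible} in $X$ if $\pi_1(A)\to\pi_1(X)$ is injective. We look for a curve $\cD\supset\cC$ and for small neighborhoods $U$ of $\cD$ such that all the leaves of $\F$ in $U^*:=U\setminus\cD$ are incompressible in $U^*$. We prove two results.
\begin{enumerate}[(A)]
\item If the reduction of $\F$ has no saddle-nodes, this problem always has a solution.
\item If there are saddle-nodes, incompressibility is governed by the position of their strong separatrices in $\cD$.
\end{enumerate}

Incompressibility was established by Mar\'in and Mattei \cite{MM08} for generic germs in $(\C^2,0)$, and it underlies their monodromy invariant \cite{MM12}. In \cite[Theorem A]{MM14} they proved it along a compact curve under two hypotheses. Hypothesis (L) forbids saddle-nodes and non-linearizable irrational saddles. Hypothesis (G) asks that the dual graph, once cut at the dicritical components and at the linearizable singularities, be a union of trees, each with at most one ``initial'' component of positive genus. Their Condition (e) puts a similar restriction on $\cD$. Whether some $\cD$ works when (G) fails is left open there.

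For germs, Teyssier \cite{T} allowed non-linearizable saddles, and also saddle-nodes whose strong separatrices are not components of the exceptional divisor. He calls these germs strongly presentable. He gave examples of germs with compressible leaves, and left open a complete characterization. See also the survey \cite{MMS}.

Blowing up points of $\cC$ does not change its complement. So we assume that $\cC$ has smooth components and normal crossings, that the singularities of $\F$ are reduced and lie on $\cC$, and that the non-invariant, or \textbf{dicritical}, components are pairwise disjoint and transverse to $\F$. Our divisors $\cD$ are obtained by adding to $\cC$ finitely many small disjoint discs, transverse to $\cC$ at smooth points. We add all the separatrices of the singular points which are not already in $\cC$ (the \textbf{isolated separatrices}). We may also add discs through regular points of $\F$; these must be leaves when they meet a dicritical component.

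We need some vocabulary.
\begin{itemize}
\item A saddle-node has a \textbf{strong} separatrix, tangent to the non-zero eigenvalue, and a formal \textbf{weak} separatrix. It is \textbf{divergent} if the latter diverges.
\item The \textbf{special points} are the double points of $\cD$ and the divergent saddle-nodes. The \textbf{valence} of a component is its number of special points.
\item A \textbf{dead branch} is a maximal chain of invariant rational curves, of valences $1,2,\dots,2$, whose special points are all non-degenerate singularities. Its \textbf{order} is the absolute value of the determinant of its intersection matrix. A dead branch of order one blows down to a regular point, so we assume that there is none.
\item Let $E$ be a component outside the dead branches. We obtain an orbifold $E^\circ$ as follows: the attaching point of a dead branch of order $p$ becomes a cone point of order $p$, and an open disc is removed around every other special point. A compact invariant component is \textbf{hyperbolic} if the orbifold Euler characteristic of $E^\circ$ is negative. Otherwise, provided $E^\circ$ has boundary, it is an \textbf{annulus}, a \textbf{Klein component} (a disc with two cone points of order $2$) or a \textbf{cap} (a disc with at most one cone point).
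\item A saddle-node is \textbf{capped} if its weak separatrix lies in a cap. A \textbf{null curve} is a connected union of invariant rational components of $\cC$ whose intersection form is negative semi-definite and degenerate.
\end{itemize}

\begin{defin}\label{adm}
The divisor $\cD$ is \textbf{admissible} if the following conditions hold:
\begin{enumerate}[(a)]
\item no dicritical component of $\cD$, compact or not, meets a cap, and none is a rational curve of valence one;
\item if $\cD=\cC$, then at least two components lie outside the dead branches; moreover they do not form a cycle of annuli, or a chain of annuli joining two Klein components, whose double points are all non-linearizable singularities;
\item no divergent or capped saddle-node lies on a null curve.
\end{enumerate}
\end{defin}

Condition (a) corresponds to Condition (c) of \cite{MM14}, where its role is explained. Condition (b) is void when $\cD\ne\cC$, and it follows from (d), (e) and (G) of \cite{MM14}. Condition (c) is void when there are no saddle-nodes, or when $\cC$ is negative definite. In particular, \emph{if there are no saddle-nodes, an admissible divisor always exists}: add three discs through regular points of each component of $\cC$.

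We fix a plumbing neighborhood $W$ of $\cC$ (Section~\ref{plumbing}), in which the discs of $\cD$ are properly embedded.

\begin{thmm}\label{A}
Assume that $\F$ has no saddle-nodes, and let $\cD$ be any admissible divisor. There are a decreasing fundamental system $(U_n)$ of open neighborhoods of $\cD$ in $W$ and a finite union $\Upsilon$ of holomorphic discs transverse to $\F$ such that:
\begin{enumerate}[(i)]
\item the inclusions $U_{n+1}^*\subset U_n^*\subset W^*$ induce isomorphisms of fundamental groups;
\item the leaves of $\F$ in $U_n^*$ are incompressible in $U_n^*$;
\item the components of $\Upsilon\cap U_n^*$ are punctured discs, incompressible in $U_n^*$, and the leaves which miss them form a finite union of nodal and dicritical separators;
\item in the universal covering $\wt U_n$ of $U_n^*$, each component of the preimage of $\Upsilon$ meets each leaf at most once;
\item the leaf space of $\wt U_n$ is a complex manifold of dimension one, possibly non-Hausdorff.
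\end{enumerate}
\end{thmm}

These are the conclusions of \cite[Theorem A]{MM14}. As there, a nodal separator is a set $\{c_1\le |y|/|x|^\lambda\le c_2\}$ near a node $x\,dy=\lambda y\,dx$, $\lambda>0$. A dicritical separator is the union of the local leaves through a dicritical component deprived of small discs around its special points.

Now let $s$ be a saddle-node, and let $E_1$ be the component containing its strong separatrix. As long as $E_i$ is a compact annulus whose second special point is a non-degenerate singularity, let $E_{i+1}$ be the other component through this point. This defines the \textbf{strong chain} $E_1,\dots,E_m$ of $s$. We say that $s$ is \textbf{obstructing} if $E_m$ is hyperbolic.

\begin{thmm}\label{B}
Let $\cD$ be an admissible divisor.
\begin{enumerate}[(1)]
\item If no saddle-node is obstructing, then $\cD$ has a fundamental system of neighborhoods satisfying (i), (ii) and (v).
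\item If some saddle-node is obstructing, then for every open neighborhood $U\subset W$ of $\cC$, some leaf of $\F$ in $U\setminus\cD$ is compressible in $U\setminus \cD$.
\end{enumerate}
\end{thmm}

For germs no hypothesis remains, and round balls can be used as neighborhoods.

\begin{corm}\label{C}
Let $\F$ be any germ of singular holomorphic foliation in $(\C^2,0)$. Consider its minimal reduction (one blow-up if $\F$ is already reduced), and let $\mathcal E$ be the union of the exceptional divisor and the isolated separatrices. The following are equivalent:
\begin{enumerate}[(1)]
\item there are a neighborhood $U$ of $0$ and an invariant curve $Z\ni0$ such that the leaves in $U\setminus Z$ are incompressible in $U\setminus Z$;
\item there is an invariant curve $Z\ni 0$ for which this holds in every small enough ball centered at $0$;
\item for each saddle-node $s$ of the reduction, the part of $\mathcal E$ lying on the strong side of $s$ is a chain of invariant curves which ends with an isolated separatrix and is free of singularities outside $s$ and its double points.
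\end{enumerate}
\end{corm}

\begin{ex}
The foliation with first integral $xy\exp(y/x^2)$ is reduced by two blow-ups, with components $E_1$ and $E_2$. The point $E_1\cap E_2$ is a saddle-node with strong separatrix $E_1$, so the germ is not strongly presentable. The strong side consists of $E_1$ and the separatrix $\{x=0\}$, so (3) holds.
\end{ex}

\begin{obs}
Properties (i) and (v) are those used in \cite{MM14} to define the monodromy representation, which therefore exists in the situation of Theorem~\ref{B}(1). When there are saddle-nodes we do not assert (iii) and (iv), nor the existence of a transversal curve as in Teyssier's notion of presentability. The configurations excluded by (b) and (c) are not treated, apart from Remark~\ref{leaf}, and we do not address the topological classification.
\end{obs}

As in \cite{MM08,MM14}, we build $U_n$ by gluing blocks. There, each block receives its boundary from the previous one, and this is why the graph must be a tree. Our main point is that around a hyperbolic component a block can be built with \emph{all} its boundary components prescribed. For saddle-nodes we use two ideas of \cite{T}: paths along which the leaves approach the weak separatrix, and paths which cannot be pushed into the strong boundary.

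\section{Localisation}

From now on $\cD$ is admissible, and $A^*$ means $A\setminus\cD$. We use the Camacho--Sad formula \cite{CS}: the indices along a compact invariant curve add up to its self-intersection. We also use the theorem of Mattei and Moussu \cite{MaMo}: a saddle is linearizable if and only if the holonomy of one of its separatrices is.

\subsection{Plumbing}\label{plumbing}
The following lemma is classical.

\begin{lema}\label{dead}
A dead branch of order $p$ is negative definite. It contracts to the quotient of $(\C^2,0)$ by a linear action of $\Z/p$ which is free outside $0$. The foliation lifts to $dy=0$, and the attaching component lifts to $\{y=0\}$.
\end{lema}

\begin{proof}
Number the curves from the one of valence one. Let $\lambda_i$ be the index of the $i$-th curve at the point where it meets the next one. By induction, the index formula shows that $\lambda_i$ is rational, hence negative because $\F$ is reduced. The leading minors of the intersection matrix are the products $\lambda_1\cdots\lambda_i$. So the branch contracts to a cyclic quotient singularity of order $p$, and the attaching component lifts to a smooth curve.

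The first curve has trivial holonomy. Applying \cite{MaMo} at each double point in turn, we get a holomorphic first integral near the branch which vanishes exactly on $\cD$. Its lift is a power of a submersion, so the lifted foliation is regular. Averaging gives the coordinates.
\end{proof}

We contract all the dead branches. If one of them is attached to a non-compact component, then $\cD$ becomes a single disc and flow boxes prove our statements. We discard this case. We take for $W$ the interior of a union of \textbf{pieces} of two kinds.

The \textbf{corner} of a special point is a set $\{x\in X,\ |y|\le1\}$. The coordinates are defined on a larger bidisc, and $X$ is the closed unit disc except at saddle-nodes. In the corner $\cD=\{xy=0\}$, except at a divergent saddle-node, where $\cD=\{x=0\}$. We use the usual prepared forms \cite{MaMo,T}. The foliation is $dy=0$ at a regular point, and it is linear at a linearizable singularity. At a non-linearizable saddle it is
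\begin{equation}\label{saddle}
x\,dy+\lambda y\,(1+xy\,a(x,y))\,dx=0,\qquad\lambda>0 .
\end{equation}
At a saddle-node it is $x^{k+1}dy=(y+x\,c(x,y))\,dx$, with $c=yc_1$ in the convergent case. With $w=1/(kx^k)$ this reads
\begin{equation}\label{sn}
dy/dw=-y-x\,c(x,y).
\end{equation}
Here we take $X=X_R:=\{0\}\cup\{|\re w|+2|\im w|\ge R\}$. We choose $R$ so large that $|xc|$, and $|xc_1|$ in the convergent case, are at most $1/10$ on the corner.

The \textbf{tube} of a component $E$ is a thin smooth bundle over $E^\circ$ whose fibers are holomorphic discs. The fibers are transverse to $\F$ if $E$ is invariant, and are leaves otherwise. Using a partition of unity, we identify the tube with a disc bundle in a Hermitian line orbibundle, holomorphically on each fiber, and compatibly with the coordinates of the adjacent corners. We denote by $t$ a fiber coordinate and call $h=\log|t|$ the \textbf{height}. If $E$ is not compact, $E^\circ$ is an annulus whose outer boundary is a \textbf{free end}. The tube of a dicritical component, together with its corners, counts as a single \textbf{dicritical piece}.

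Pieces meet along \textbf{faces}, which are punctured disc bundles over the boundary curves of the invariant $E^\circ$. They are transverse to $\F$ and have coordinates $(\theta,h)$, where $\theta=(\theta_1,\theta_2)$ runs over a torus, $\theta_1$ being the base point and $\theta_2=\arg t$. A saddle-node corner has a \textbf{strong face} in $\{|y|=1\}$. If it is convergent, it also has a \textbf{weak face} over $\partial X$.

\subsection{Boundary assembly}
All our sets depend on a large parameter $T$, which we omit from the notation.

\begin{defin}
A \textbf{block} in a union of pieces $P$ is a relatively open set $B\subset P^*$ such that $B\subset P^*$ is a homotopy equivalence, and such that $B\cup(\cD\cap P)$ is a neighborhood of $\cD\cap P$ which shrinks to it as $T\to\infty$. Its \textbf{boundary components} are its intersections with the faces bounding $P$. The block is \textbf{adapted} if, with $\wt B$ its universal covering:
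\begin{enumerate}[(B1)]
\item its boundary components are connected and incompressible in $B$;
\item the leaves of $\wt B$ are simply connected;
\item each leaf of $\wt B$ meets each lifted boundary component in a connected set;
\item every point of $\wt B$ is \textbf{simple}, that is, it lies on a transverse disc which meets each leaf at most once.
\end{enumerate}
\end{defin}

Deleting part of the boundary of a block changes neither its homotopy type nor that of its leaves. We do this tacitly along $\partial W$. The next lemma is a form of the Localisation Theorem of \cite{MM08}.

\begin{lema}\label{loc}
Let $U$ be a connected union of adapted blocks glued along boundary components. Then $\wt U$ is a union of copies of the universal coverings of the blocks. Each leaf of $\wt U$ is simply connected, and it meets each copy in at most one leaf of this copy. In particular all the points of $\wt U$ are simple.
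\end{lema}

\begin{proof}
By (B1), $\wt U$ is a tree of such copies. A leaf $L$ of $\wt U$ is a union of leaves of the copies, glued along curves. These curves are intervals, since they immerse into the lifted boundary curves of the $E^\circ$. By (B3), the incidence graph of this decomposition of $L$ maps to the tree in a locally injective way. The graph is connected, so the map is injective and the graph is a tree. We conclude with (B2) and (B4).
\end{proof}

\subsection{Decomposition of $\cD$}\label{dec}
The strong separatrix of a saddle-node has index $0$, and its holonomy is tangent to the identity without being the identity. Arguing as in Lemma~\ref{dead} and using \cite{MaMo}, we get the following facts about a strong chain $E_1,\dots,E_m$.
\begin{itemize}
\item Its double points are non-linearizable saddles with negative rational indices, and $E_1\cup\dots\cup E_{m-1}$ is negative definite.
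\item The holonomy of $E_m$ around the point where the chain arrives has infinite order, and its multiplier is a root of unity.
\end{itemize}
Hence $E_m$ is non-compact, or hyperbolic, or a Klein component, or an annulus whose other special point is a saddle-node.

\begin{lema}\label{ric}
Suppose that $E_m$ is a Klein component, or that it is the strong separatrix of a second saddle-node. Then the chain, with the two dead branches in the Klein case, is a null curve $N$. It has a neighborhood $P$ such that $P^*$, or a double covering of $P^*$ in the Klein case, is
\[
\{0<|x|\le1\}\times\C^*\quad\text{with the foliation}\quad dY/Y=\mu\,dx/x .
\]
In the Klein case the deck involution preserves $|x|$ and changes the sign of $\rho:=\log|Y|-\re\mu\,\log|x|$.
\end{lema}

\begin{proof}
Give the components of $N$ positive weights such that, for adjacent components, $-n_j/n_i$ is the index of $E_i$ at $E_i\cap E_j$. By the index formula, $\sum n_jE_j$ is orthogonal to each $E_i$. So $N$ is null by Zariski's lemma, and its saddle-nodes are convergent by Condition (c).

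Assume first that there are two saddle-nodes. A null chain with several components contains a $(-1)$-curve, so $N$ blows down to a rational curve of self-intersection $0$. By Kodaira's theorem \cite{K}, such a curve is a fiber of a $\mathbb P^1$-bundle over a disc; let $x$ be the projection. The multiplicity of either end of $N$ divides all the others, so it equals $1$. Thus the two weak separatrices are sections.

We have $K_\F\cdot E_i=0$, since each $E_i$ is rational and a local generator of $\F$ restricts to it with two simple zeros in all. The nearby fibers $f$ are not invariant, because they cross the sections, and they have $K_\F\cdot f+f^2=0$ tangencies with $\F$ \cite[Chapter~2]{Br}. So $P^*$ is a flat $\C^*$-bundle over the punctured disc, which gives the equation.

In the Klein case, take the double covering ramified at the two cone points. It is of the previous type. The involution preserves the ruling and exchanges the sections, so we may write it $(x,Y)\mapsto(\pm x,c(x)/Y)$. As it preserves $\F$, we get $c=c_0x^{2\mu}$ with $2\mu\in\Z$. Rescale $Y$ so that $|c_0|=1$.
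\end{proof}

We replace the pieces along such a curve $N$ by the \textbf{Riccati piece} $P$. Its faces are the parts of $\{|x|=1\}$ near $Y=0$ and $Y=\infty$, and their holonomy is linear. Riccati pieces, dicritical pieces and corners of linearizable singularities are called \textbf{breaking pieces}.

From each hyperbolic tube we split off an annular tube along each boundary curve. A \textbf{string} is a maximal connected union of annular tubes, Klein tubes and corners of non-linearizable saddles. By Condition (b), a string is not a closed cycle and contains at most one Klein tube. A cap is adjacent to the weak face of a saddle-node corner, by (a), (c) and the maximality of dead branches. Any other face which bounds a hyperbolic tube, a breaking piece or a saddle-node corner is adjacent to a string.

\subsection{Existence of adapted blocks}
A subset $V$ of a face is \textbf{tame} if $V=\{h<\varphi_T(\theta)\}$, where $\varphi_T$ is $C$-Lipschitz and $-CT\le\varphi_T\le-T/C$, for a constant $C$ independent of $T$. This condition replaces the control of size and roughness in \cite{MM08}.

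\begin{teo}\label{blocks}
For $T$ large enough the following statements hold.
\begin{enumerate}[(I)]
\item A string contains an adapted block with tame boundary components, all of whose leaves meet a fixed fiber.
\item Given tame sets $V_j$ in all the faces of a hyperbolic tube, it contains an adapted block with boundary components $V_j$. Each leaf of this block meets some $V_j$ or one of finitely many fixed fibers.
\item Given tame sets $V_j$ in the faces of a breaking piece, it contains an adapted block with boundary components $V_j'\subset V_j$. Each $V_j'$ meets the leaves of the universal covering of its face in connected sets. Except in Riccati pieces, the leaves which miss the boundary, if any, form a nodal or dicritical separator.
\item Given a tame set $V$ in the weak face of a convergent saddle-node corner, this corner contains a block with weak boundary $V$. Each leaf of this block is either contractible and disjoint from $V$, or retracts by deformation onto a single leaf of $V$. A divergent corner contains a block satisfying (B2) and (B4). In both cases the strong boundary contains the closure of any given tame set.
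\end{enumerate}
In (I) and (II), each component of the preimage in $\wt B$ of a fiber of a boundary component, or of one of the fixed fibers, meets each leaf at most once.
\end{teo}

\section{Construction of foliated adapted blocks}

We shall use two elementary facts. First, the holonomy along a path of bounded length in an invariant $E^\circ$ reads, in the coordinate $u=\log t$,
\begin{equation}\label{hol}
u\mapsto u+\mathrm{const}+O(e^u),
\end{equation}
with the same estimate for derivatives. Second, suppose that an open subset of a punctured disc bundle meets each ray of each fiber in a non-empty initial interval. We call it \textbf{star-shaped}. Then its inclusion in the bundle is a homotopy equivalence.

\subsection{String type blocks}

\begin{lema}\label{transport}
Near $\cD$, an annular tube or a corner \eqref{saddle}, deprived of $\cD$, is fibered by arcs which lie in leaves and join the two faces. The induced map between the faces is
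\[
(\theta,h)\mapsto(a(\theta),\,\kappa h+b(\theta))+r(\theta,h).
\]
Here $a$ is a bi-Lipschitz homeomorphism, $b$ is Lipschitz, $\kappa>0$, and $r$ and its first derivatives tend to $0$ as $h\to-\infty$. In particular this map sends tame sets to tame sets.
\end{lema}

\begin{proof}
In a tube, lift the segments of a piecewise smooth product structure on the annulus and use \eqref{hol}.

In a corner, start from $|x|=1$ at height $h$, and follow the leaf with $\arg x$ constant until $|y|=1$. Along this arc the derivative of $\log y+\lambda\log x$ with respect to $\log x$ is $O(xy)$. While $\log|y|+\lambda\log|x|$ stays within $1$ of $h$, we have $|xy|=O(e^{\epsilon h})$ for some $\epsilon>0$. The arc has length $O(|h|)$ in $\log x$. So the total variation of $\log y+\lambda\log x$ is $O(|h|e^{\epsilon h})$. Cauchy's inequalities give the same bound for the derivatives with respect to the initial point. This gives the formula, with $(\arg x,\arg y)$ preserved up to $r$ and $\kappa=1/\lambda$.
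\end{proof}

Consider a string without Klein tube. Choose a core circle in one of its annuli, mark a point on it, and let $d(\theta_1)$ be the distance to this point. Over the circle put
\[
V=\{h<-T-Kd(\theta_1)\},
\]
where $K>|dh/d\theta_1|$ along the leaves. Moving along a leaf toward the marked point keeps us in $V$, so every leaf of $V$ meets the marked fiber.

Let $B$ be the union of the arcs of Lemma~\ref{transport} through $V$, continued to both ends of the string. As a foliated space $B$ is $V\times[0,1]$. The leaves of $\wt V$ are graphs over intervals of the lifted circle. This gives (I) and the last assertion of Theorem~\ref{blocks} for strings.

A string with a Klein tube is the quotient of a string without Klein tube by an involution, which is free outside $\cD$. Take the core circle and the arcs invariant, and mark two points exchanged by the involution. Then $B$ is invariant, and its quotient is the required block.

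\subsection{Hyperbolic type blocks}
Let $P$ be the base of a hyperbolic tube, let $x_0$ be a regular interior point, and let $G=\pi_1^{\rm orb}(P,x_0)$. As $\partial P\ne\emptyset$, the group $G$ is a free product of cyclic groups, and it contains free groups of every finite rank. We write $h_\gamma$ for the holonomy of $\gamma\in G$.

\begin{lema}\label{dich}
Either some $\gamma\in G$ of infinite order has trivial holonomy, or, for every $Q$, there are $\gamma_1,\gamma_2,\gamma_3\in G$ freely generating a free group, with
\[
h_{\gamma_i}(t)=t(1+\beta_it^{q_i}+\cdots),\qquad\beta_i\neq0,\qquad q_1,\ q_2-q_1,\ q_3-q_2>Q .
\]
\end{lema}

\begin{proof}
Take a subgroup $F_1*F_2*F_3$ of $G$, each $F_i$ being free of rank two. We may assume that the holonomy is faithful on it. Commutators are tangent to the identity, and the commutator of two germs tangent to the identity to order at least $q$ has order at least $2q$. So the derived series of $F_i$ contains non-trivial elements of arbitrarily large order. Choose $\gamma_i\in F_i$.
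\end{proof}

\begin{lema}\label{up}
There are $\gamma_1,\dots,\gamma_\ell\in G$ freely generating a free group, and a smooth function $\phi$ on the circle, with the following property. Put $\omega(t)=\log|t|-\phi(\arg t)$. For every small $t\neq0$, at least two of the $2\ell$ elements $\gamma=\gamma_i^{\pm1}$ satisfy $\omega(h_\gamma(t))\ge\omega(t)$.
\end{lema}

\begin{proof}
In the first case of Lemma~\ref{dich} take $\ell=1$ and $\phi=0$. In the second take $\ell=3$. With $\vartheta=\arg t$ we have
\[
\omega(h_{\gamma_i}^{\pm1}(t))-\omega(t)=\pm|t|^{q_i}(\kappa_i(\vartheta)+o(1)),
\]
where $\kappa_i(\vartheta)=\re(\beta_ie^{iq_i\vartheta})-\phi'(\vartheta)\im(\beta_ie^{iq_i\vartheta})$.

If $\kappa_i$ and $\kappa_j$ vanish at $\vartheta$, with $i\ne j$, then $\beta_ie^{iq_i\vartheta}$ and $\beta_je^{iq_j\vartheta}$ are both real multiples of $\phi'(\vartheta)+\sqrt{-1}$. As $q_i\ne q_j$, these two numbers are collinear for finitely many $\vartheta$ only, and each such $\vartheta$ forbids at most one value of $\phi'(\vartheta)$. Choose $\phi$ avoiding these values. By compactness, at each $\vartheta$ two of the $|\kappa_i|$ exceed a fixed positive constant. For each of these two indices, one of the signs increases $\omega$.
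\end{proof}

\subsubsection*{Completion of the foliation}
Extend the holonomy of the generator of each cyclic factor of $G$ to an orientation-preserving homeomorphism of $\C$. For a finite factor, do this by extending a linearizing map, so that the order is preserved. We get an action of $G$ on $\C$, hence a foliated bundle
\[
\widehat N=(\wt P\times\C)/G .
\]
Near its zero section it is isomorphic to the tube, and we identify the two there. In $\widehat N$ every path of $P$ lifts to every leaf. We shall define the block as the complement of a closed set $Z\subset\widehat N$ and of the zero section.

\subsubsection*{Construction of $Z$}
Remove from $P$ half-open collars of its boundary curves, and call $P'$ what remains; we may assume $x_0\in P'$. Choose a finite connected graph $\Gamma\subset P'$ which contains $x_0$ and $\partial P'$, avoids the cone points, and cuts $P'$ into open discs with at most one cone point each. Represent the $\gamma_i$ of Lemma~\ref{up} by edge loops of $\Gamma$. By inserting back-and-forth paths, we arrange that $\gamma_1$ covers $\Gamma$.
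\begin{itemize}
\item Over a collar, $Z$ is the complement of the union of the arcs of Lemma~\ref{transport} issued from $V_j$.
\item Over an open disc, $Z$ is the complement of the union of the plaques through a disc $\{|t|<e^{-T}\}$ in the central fiber. At a cone point we take $t$ to be a linearizing coordinate.
\item Let $\Lambda$ be the complement of $\{\omega<-T'\}$ in the fiber over $x_0$. Over $\Gamma$, the set $Z$ is the union of the lifts of the loops $\gamma_i^{\pm1}$ starting in $\Lambda$.
\end{itemize}
The zero section is understood to lie outside $Z$. Since $\gamma_1$ covers $\Gamma$, the set $Z$ contains every point over $\Gamma$ of height at least $-T'+O(1)$. We take $T'$ so large that this includes all the limits over $\Gamma$ of the first two parts of $Z$. Then $Z$ is closed.

The resulting set $B$ lies in the tube and shrinks to $\cD$. Each of its fibers is a finite intersection of images of uniformly Lipschitz subgraphs by maps \eqref{hol}. So $B$ is star-shaped, and it is a block with boundary components $V_j$. Property (B1) holds because $P$ is hyperbolic.

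\subsubsection*{Checking the properties}
For $t\in\C^*$ let $Z_t\subset\wt P$ be the trace of $Z$ on the leaf $\wt P\times\{t\}$. We claim that \emph{every point of $Z_t$ lies on an unbounded path in $Z_t$}.

A point of $Z$ over a collar or a disc can be moved inside $Z$, along its leaf, until it lies over $\Gamma$. From there it can be moved back along one of the loops $\gamma_i^{\pm1}$ to a point of $\Lambda$. Now every point of $\Lambda$ is sent into $\Lambda$ by at least two of the $\gamma_i^{\pm1}$. In a fixed neighborhood of $0$ this is Lemma~\ref{up}. Outside this neighborhood it holds for all the $\gamma_i^{\pm1}$, once $T'$ is large. Hence we can follow an infinite reduced word in the $\gamma_i^{\pm1}$, returning to $\Lambda$ after each letter. The corresponding path lies in $Z_t$. It is unbounded, because the $\gamma_i$ are free generators and $G$ acts properly on $\wt P$. This proves the claim.

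The leaves of $\wt B$ project homeomorphically onto the components of the sets $\wt P\setminus Z_t$. A Jordan curve in such a component bounds a compact disc of $\wt P$, which misses $Z_t$ by the claim. This gives (B2). Likewise, an arc in a component which joins two points of one boundary line of $\wt P$ cuts off a compact half-disc, and this half-disc misses $Z_t$. This gives (B3). A lifted fiber meets each leaf at most once, which gives (B4) and the last assertion of Theorem~\ref{blocks}.

Finally, $B$ is open, so each of its leaves has a point over a collar or over an open disc. In the first case it meets some $V_j$. In the second it meets the fiber over a regular point chosen once and for all in that disc. This proves (II).

\subsection{Breaking type blocks}
In the corner of a linearizable singularity take $B=\{|xy|<\varepsilon\}$, with $\varepsilon=\varepsilon(T)$ so small that the boundary lies in the given tame sets. In the coordinates $(\log x,\log y)$, the set $\wt B$ and the faces are convex and the leaves are parallel complex lines. So $B$ is adapted, and the condition on $V_j'$ holds. Project to the plane of $(\log|x|,\log|y|)$. A leaf covers the whole region if the index is not real, and a segment of negative slope if the index is negative; in both cases it meets the boundary. At a node, the leaves missing the boundary form a nodal separator.

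In a dicritical piece take $\{|xy|<\varepsilon\}$ in the corners and $\{|t|<\varepsilon\}$ in the tube. By Condition (a), $E^\circ$ is not a disc, so (B1) holds. The leaves are punctured discs which carry the meridian of $E$. Each one meets the boundary in one circle or not at all, and those which do not meet it form a dicritical separator. Properties (B2)--(B4) follow.

In a Riccati piece take $B=\{|x|<1/T\}\cup\{|\rho|>T'\}$, with $T'$ large depending on $T$. This set is invariant under the involution of Lemma~\ref{ric}, so it is enough to work in the double covering in the Klein case. The block and its two boundary components have the homotopy type of the torus $P^*$, which gives (B1).

A leaf of the universal covering of $P^*$ is a graph over the half-plane $\re z\le0$, where $z=\log x$. On it $\rho=\mathrm{const}-\im\mu\,\im z$. The part of this leaf outside $\wt B$ is
\[
\{-\log T\le\re z\le0,\ |\rho|\le T'\}.
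\]
This is empty, or a full vertical strip, or a rectangle with one side on $\re z=0$. In each case the remaining components are simply connected. They meet each of $\{\re z=0,\ \pm\rho>T'\}$ in a connected set, and each fiber $\{z=\mathrm{const}\}$ at most once. This proves (III).

\subsection{Saddle-node type blocks}\label{snblock}
Let $\Gamma\subset X\setminus\{0\}$ be the union of $\partial X$ and of the $2k$ rays on which $w$ is real. It cuts $X\setminus\{0\}$ into $2k$ sectors. In the coordinate $w$, each sector is the region above or below the graph of a $\frac12$-Lipschitz function. Move with velocity $dw/ds=1-i$ where $\im w>0$, and with velocity $1+i$ where $\im w<0$, until $\Gamma$ is reached. This is a retraction by deformation of $X\setminus\{0\}$ onto $\Gamma$.

Lift this motion to the leaves. By \eqref{sn},
\begin{equation}\label{decay}
\frac{d\log|y|}{ds}\le-0.85,
\end{equation}
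everywhere in the convergent case, and on $|y|=1$ in the divergent case. So the lift stays in the corner. It defines a leafwise retraction $r$ onto the part of the corner which lies over $\Gamma$.

\subsubsection*{Divergent case}
The fundamental group is $\Z$, and the lift of $\Gamma$ to the plane of $\log x$ is a tree. Each lifted leaf retracts onto a connected graph which immerses into this tree, and therefore embeds in it. So the leaf is contractible. Two of its points over the same value of $\log x$ have the same image by $r$, hence coincide. Thus (B2) and (B4) hold, and the same is true with any larger value of $R$.

We take $B=\bigcup_{R'>T}\{x\in X_{R'}\setminus\{0\},\ |y|\le1\}$. Both properties pass to this increasing union. A tame subset of the strong face has $|x|\le e^{-T/C}$, so its closure lies in $B$.

\subsubsection*{Convergent case}
Let $C$ be the constant of the tame set $V$, and put
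\[
B^0=\{xy\ne0,\ |y|\le1,\ \log|y|<|w|/2-T/C\}.
\]
This set contains $V$. It is invariant under the motion, by \eqref{decay} and because $\bigl|d|w|/ds\bigr|\le\sqrt2$. Define
\[
B=\{p\in B^0:\ r(p)\in V\ \text{or}\ r(p)\ \text{does not lie over}\ \partial X\}.
\]
This set is relatively open and invariant under the motion, its weak boundary is $V$, and it shrinks to $\cD$. It contains the points with $|y|<e^{-CT}$. For a large constant $C'$ it also contains the points with $|w|\ge C'T$. Indeed, if the motion takes such a point over $\partial X$, it lasts long enough for \eqref{decay} to bring the height below $-CT$. So $B\cup\cD$ is a neighborhood of $\cD$, and the strong boundary contains the closure of any tame set.

We check that the fibers of $B$ are star-shaped. In the coordinate $\log y$, the derivative of $r$ on a fiber is $\exp(-\int xy\,\partial_yc_1\,dw)$. By \eqref{decay} the integral $\int|y|^{1/2}ds$ is bounded, and $\sup_{B^0}|x||y|^{1/2}$ tends to $0$ as $T\to\infty$. So this derivative is $1+o(1)$ uniformly. Since $V$ is tame, decreasing $|y|$ at fixed $x$ and $\arg y$ keeps a point in $B$. Hence $B$ is a block.

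Each leaf of $B$ retracts onto its part over $\Gamma$. This part is either an interval over an open ray, or a single leaf of $V$ with intervals over the rays attached, each by one end. This proves (IV), and completes the proof of Theorem~\ref{blocks}.

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{A} and of Theorem~\ref{B}(1)}
Assume that no saddle-node is obstructing. By Section~\ref{dec}, the string attached to the strong face of a saddle-node corner ends at a free end or at the weak face of a saddle-node corner. It cannot end at a Riccati piece, since its holonomy is not linearizable. Condition (b) excludes a cycle of such corners and strings. So the saddle-node corners are arranged in disjoint maximal sequences
\[
\text{corner, string, corner, string, }\dots,\text{ string, free end},
\]
which we call \textbf{tails}. If the first corner of a tail is divergent, we leave it out of the tail. The \textbf{core} is what remains of $W$ after removing the tails. It is a divergent corner, or a cap, or a connected union of strings, hyperbolic tubes and breaking pieces.

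\subsubsection*{The core}
For a divergent corner use (IV). For a cap, take the union of the plaques through a disc $\{|t|<e^{-T}\}$, in a linearizing coordinate. Its leaves are discs, its boundary is tame, and each lifted fiber meets each lifted leaf once.

In the remaining case, first apply (I) to all the strings, independently of each other. Then apply (II) and (III) to the other pieces, with the tame sets just obtained. At a breaking piece, delete $V_j\setminus V_j'$ from the boundary of the adjacent string block. By the condition on $V_j'$ in (III), this block still satisfies (B3), so it remains adapted. Lemma~\ref{loc} now applies.

In all three cases we get a set whose universal covering has simply connected leaves and only simple points.

\subsubsection*{The tails}
Choose blocks by (I) in the strings of the tails, and then by (IV) in their corners. Of each strong boundary keep only the tame part which is glued to the next string. Attach these blocks one at a time. Let $U$ be the part already built, $B$ the next block, and $U'=U\cup B$.

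The inclusion $U\subset U'$ is a homotopy equivalence. Each leaf of $U'$ is contractible or retracts by deformation onto a single leaf of $U$. So the leaves of $\wt U'$ are simply connected. The points of $\wt U$ remain simple in $\wt U'$, and so are all the points on their leaves.

It remains to consider a leaf which misses $\wt U$. Then $B$ is a saddle-node block, and it suffices to treat a point $p$ of this leaf over an open ray of $\Gamma$. Suppose that $p$ is not simple. Then there are points $p_j\ne p_j'$ in its fiber, tending to $p$, with $p_j$ and $p_j'$ on the same leaf of $\wt U'$. By Section~\ref{snblock}, both are joined to the weak boundary $V$ by following the ray to its foot. They arrive at two distinct points of one lifted fiber of $V$, which lie on the same leaf of $\wt U$. As $j\to\infty$ these points converge to a common limit $q$ over the closure of $V$.

If $B$ is attached to the core, this is impossible: a lifted fiber of $V$ meets each leaf at most once, by the last assertion of Theorem~\ref{blocks} and Lemma~\ref{loc}, or directly for a cap. Otherwise, the arcs of the preceding string carry $q$ to the strong boundary given by (IV) for the preceding corner. A neighborhood of that point can be pushed along the leaves into the interior of the block of this corner, whose points are simple. This is again a contradiction. So all the points of $\wt U'$ are simple.

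\subsubsection*{Conclusion}
Let $U(T)$ be the union of $\cD$ and of all the blocks. It is an open neighborhood of $\cD$ in $W$, and it shrinks to $\cD$. Put $U_n=U(T_n)$, with $T_n$ increasing fast enough.

Blocks and their boundary components are homotopy equivalent to the corresponding pieces and faces, so van Kampen's theorem gives (i). The leaves of $\wt U_n$ are simply connected, which is (ii). The transverse discs at simple points embed as open subsets of the leaf space and cover it. The transition maps are holonomy maps, so they are holomorphic. This gives (v).

Suppose now that there are no saddle-nodes, and let $\Upsilon$ be the union of the fixed fibers in (I) and (II). They meet $U_n^*$ in punctured discs, which are incompressible in their blocks, hence in $U_n^*$. By (I)--(III), a leaf meets $\Upsilon$ unless it lies in one of the separators. This is (iii). Property (iv) follows from the last assertion of Theorem~\ref{blocks} and Lemma~\ref{loc}. \qed

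\begin{obs}\label{leaf}
The conclusions of Theorem~\ref{A} also hold when $\cD=\cC$ is a smooth compact leaf of genus at least two, with arbitrary holonomy. Indeed, an annulus around a non-separating curve can be used as a string, and its complement as the base of a hyperbolic tube.
\end{obs}

\subsection{Proof of Theorem~\ref{B}(2)}
Let $s$ be an obstructing saddle-node, and let $E=E_m$ be the end of its strong chain. Take the base point $x_0$ on the boundary curve $\alpha$ of $E^\circ$ where the chain arrives, and put $G=\pi_1^{\rm orb}(E^\circ,x_0)$. We shall construct a loop in a leaf as a commutator of two paths. One is the lift of an element $g\in G$. The other is a path $\sigma$ whose class commutes with the fundamental group of the tube.

\subsubsection*{First step: the path $\sigma$}
Consider a chain of rational curves with meridians $\mu_1,\dots,\mu_l$ and self-intersections $e_i$, preceded and followed by curves with meridians $\mu_0$ and $\mu_{l+1}$. The complement of these curves in a neighborhood of the chain has abelian fundamental group, in which $\mu_{i-1}+e_i\mu_i+\mu_{i+1}=0$. Therefore
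\begin{equation}\label{mer}
\mu_{l+1}=\pm\delta\,\mu_1+j\mu_0,\qquad j\in\Z,
\end{equation}
where $\delta$ is the determinant of the chain ($\delta=1$ if $l=0$).

In each of the two cases below we define a coordinate
\begin{equation}\label{v}
v=c\,t^{-\nu}(1+o(1)),\qquad\nu>0,\quad c\neq0,
\end{equation}
on a sector of the fiber over $x_0$. It identifies a smaller sector with a set $S=\{|\arg v-\pi|<\pi/4,\ |v|>R_0\}$. We also define a continuous family of paths $\sigma_v$ in leaves, from $v$ to $F(v)=v+\varphi(v)$.

\emph{Case 1: $s$ is divergent or capped.} The part of $\cC$ beyond $\alpha$ is a chain, before contraction of the dead branches. Its determinant is not zero. In the divergent case it is negative definite. In the capped case it becomes negative definite when the cap is removed, so it would be a null curve if $\delta=0$, contrary to (c).

Here $\mu_0=0$. By \eqref{mer}, the fundamental group of this part of $W^*$ is cyclic, and the meridian of $E$ generates a subgroup of finite index. Hence, for some $a\ge1$, any lift of $\alpha^a$ is homotopic to a power of the meridian of $E$. The homotopy can be taken arbitrarily close to $\cC$.

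Replacing $a$ by a multiple, we have $h_\alpha^a(t)=t+\beta t^{\nu+1}+\cdots$ with $\beta\ne0$. Put $v=-1/(\nu\beta t^\nu)$, and let $\sigma_v$ be the lift of $\alpha^a$. Then $\varphi\to1$.

\emph{Case 2: $s$ is convergent and not capped.} Starting from $t$, follow the leaf across the string to the transversal $\{y=1\}$ in the corner of $s$. By \eqref{hol} and the proof of Lemma~\ref{transport}, on any sector we arrive at a point with $\log x=\kappa\log t+\mathrm{const}+o(1)$, where $\kappa>0$. Choose the sector so that $w$ covers $|\arg w-\pi|<\pi/3$ near infinity.

Continue along the leaf over the segment from $w$ to $-R'$, where $R'>R$ is a large constant. On this segment $|y|$ decreases. Let $v$ be the final value of $\log y$, and call $\tau_v$ the whole path. By \eqref{sn} we have $v=w(1+o(1))$, which gives \eqref{v}.

By \eqref{mer} applied to $E_1,\dots,E_{m-1}$, the meridian of $E$ turns $a\neq0$ times around $\{x=0\}$ and some number $j$ of times around $\{y=0\}$. Let $\sigma_v$ be the path $\tau_v$, followed by the lift of $a$ turns of the circle $|w|=R'$ of the $x$-disc, followed by $\tau_{F(v)}^{-1}$. Here $F$ is a determination, in the coordinate $\log y$, of the $a$-th power of the holonomy of the weak separatrix. Adding $2\pi i$ to $F$ changes the class of $\sigma_v$, closed up inside the sector, by one turn around $\{y=0\}$. So we can choose $F$ such that this class is the meridian of $E$. The function $\varphi$ is holomorphic in $e^v$ near $e^v=0$.

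In both cases, one of the following holds as $v\to\infty$ in $S$:
\begin{equation}\label{phi}
\varphi\equiv0,\qquad\varphi\to b\ne0,\qquad\varphi\sim be^{nv}\ \text{ with } b\ne0,\ n\ge1 .
\end{equation}

\subsubsection*{Second step: closing the commutator}
The rescaling below is the classical way of finding fixed points in non-solvable groups of germs; see for instance \cite{BLL}.

\begin{lema}\label{fix}
There are elements $g\in G\setminus\langle\alpha\rangle$ and arbitrarily large points $v\in S$ such that $F(h_g(v))=h_g(F(v))$. The lifts of $g$ from $v$ and from $F(v)$ can be taken arbitrarily close to $E^\circ$.
\end{lema}

\begin{proof}
If some $g\neq1$ has trivial holonomy, it will do, because $h_\alpha$ has infinite order. Otherwise apply Lemma~\ref{dich}, with $Q$ larger than $4\nu$ and than the common order of tangency of the non-trivial powers of $h_\alpha$ which are tangent to the identity. Let $g_N$ be the element with holonomy $h_{\gamma_2}^N\circ h_{\gamma_1}$. Its order of tangency is $q_1$, so $g_N\notin\langle\alpha\rangle$.

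When $|t|$ is comparable to $N^{-1/(q_2-q_1)}$, the quantity $N|t|^{q_2}$ is comparable to $|t|^{q_1}$. So all the intermediate iterates are $t(1+o(1))$, and
\[
h_{g_N}(t)=t\bigl(1+\beta_1t^{q_1}+N\beta_2t^{q_2}+o(|t|^{q_1})\bigr).
\]
Write this map as $v\mapsto v+\psi_N(v)$. Put $L=N^{\nu/(q_2-q_1)}$, $r_i=q_i/\nu-1$ and $\varepsilon_N=L^{-r_1}$, so that $\varepsilon_N\to0$. By \eqref{v},
\[
\varepsilon_N^{-1}\psi_N(L\xi)\longrightarrow\Psi(\xi)=b_1\xi^{-r_1}+b_2\xi^{-r_2},\qquad b_1b_2\ne0,
\]
locally uniformly on $|\arg\xi-\pi|<\pi/4$. Since $r_1>0$ and $r_2-r_1>4$, both $\Psi$ and $\Psi'$ vanish somewhere in this sector. We need a zero of
\[
\Delta_N(v)=\bigl[\varphi(v+\psi_N(v))-\varphi(v)\bigr]-\bigl[\psi_N(v+\varphi(v))-\psi_N(v)\bigr].
\]
We go through the cases of \eqref{phi}. If $\varphi\equiv0$, then $\Delta_N\equiv0$. If $\varphi\to b$, Cauchy's inequalities give $\varphi'(L\xi)=o(1/L)$, and so
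\[
L\varepsilon_N^{-1}\Delta_N(L\xi)\to-b\,\Psi'(\xi).
\]
If $\varphi\sim be^{nv}$, then $\varphi'/\varphi\to n$, and so
\[
\Delta_N(L\xi)/(\varepsilon_N\varphi(L\xi))\to n\Psi(\xi).
\]
In the last two cases Hurwitz's theorem gives a zero for all large $N$.
\end{proof}

Follow the lift of $g$ from $v$, then $\sigma_{h_g(v)}$, then the lift of $g^{-1}$, then $\sigma_v^{-1}$. By the lemma this is a loop $\gamma$ in a leaf.

Close up each of the four paths inside the sector, which is simply connected. The two paths $\sigma$ then have the same class, by continuity. So do the two lifts of $g$, since $g$ lifts from every point of the segment between $v$ and $F(v)$. The class of $\sigma$ is a power of the meridian of $E$, which is central in the fundamental group of the punctured tube. Hence $\gamma$ is null-homotopic in the complement of $\cD$. Taking first $R'$ and then $v$ large, the loop and the homotopy lie in any given neighborhood $U$ of $\cC$.

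\subsubsection*{Third step: the loop is essential in its leaf}
Let $\mathcal L$ be the leaf of $W^*$ containing $\gamma$. Merge each cap with the adjacent corner, and cut $\mathcal L$ along the remaining faces.

By \eqref{sn}, along a leaf of a strong face we have $dw=-i(1+\eta)\,d\arg y$ with $|\eta|\le1/9$. So $w$ describes a graph of slope at most $1/8$ over the imaginary axis. Such a leaf is not closed, and $\arg w$ varies by less than $3\pi/2$ along it.

A closed leaf of a face covers the base circle, so it is essential in that face. Moreover each face is incompressible in the adjacent pieces, except for the strong faces of divergent or capped corners, and these have no closed leaves. Thus $\mathcal L$ is a graph of surfaces whose edge groups inject into the vertex groups. By the normal form theorem \cite{SW}, the vertex groups inject into $\pi_1(\mathcal L)$. The same theorem shows that a loop crossing the cutting curves is essential, provided that none of its successive subpaths in the vertex surfaces can be deformed there into a cutting curve.

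In Case 1, $\gamma$ lies over $E^\circ$ and projects to the commutator of $\alpha^a$ and $g$. The centralizer of $\alpha^a$ in $G$ is $\langle\alpha\rangle$, so this commutator is not trivial. Hence $\gamma$ is essential.

In Case 2, $\gamma$ crosses the pieces of the string from one face to the other. It turns back only in the tube of $E$ and in the corner of $s$. The subpaths in the tube cannot be deformed into the face, because $g\notin\langle\alpha\rangle$. The subpaths in the corner cannot be deformed into the strong face, because $\arg w$ varies by $\pm2\pi ka+o(1)$ along them. Hence $\gamma$ is essential.

A fortiori $\gamma$ is essential in its leaf in $U\setminus\cD$, and this leaf is compressible. \qed

\subsection{Proof of Corollary~\ref{C}}
Let $Z'$ be an invariant curve which contains the isolated separatrices and at least two leaves through each dicritical component. Let $\cD$ be its total transform. The exceptional divisor is negative definite, and by minimality it has no dead branch of order one.

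The divisor $\cD$ is admissible. There is no null curve, and $\cD\ne\cC$ because a separatrix exists \cite{CS}. If a cap met a dicritical component, the index formula would make it a curve of self-intersection $0$, or of non-integral self-intersection if it had a cone point. Both are impossible.

There are no Riccati pieces. So if no saddle-node is obstructing, the description of the tails gives (3). Conversely, (3) leaves no hyperbolic component on the strong side of a saddle-node. Thus (3) means that no saddle-node is obstructing.

$(3)\Rightarrow(1)$. This is Theorem~\ref{B}(1).

$(1)\Rightarrow(2)$. Let $\mathbb B\subset U$ be a ball centered at $0$. Let $L$ be a leaf in $\mathbb B\setminus Z$, and let $L'\supset L$ be the corresponding leaf in $U\setminus Z$. The universal covering of $L'$ is a topological plane on which $|x|^2+|y|^2$ is subharmonic. By the maximum principle, the components of the preimage of $\mathbb B$ in this plane are simply connected. So $\pi_1(L)$ injects into $\pi_1(L')$, hence into $\pi_1(U\setminus Z)$. This injection factors through $\pi_1(\mathbb B\setminus Z)$.

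$(2)\Rightarrow(3)$. Choose $Z'\supset Z$ as above, and suppose that some saddle-node is obstructing. By Theorem~\ref{B}(2), every small ball $\mathbb B$ contains a loop which is essential in a leaf of $\mathbb B\setminus Z'$ and null-homotopic in $\mathbb B\setminus Z'$. As $Z'$ is invariant, this leaf is also a leaf of $\mathbb B\setminus Z$. It is compressible there, which contradicts (2). \qed

\end{document}
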